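# Dipole bands of a Bose-condensed gas in anisotropic traps: bounds uniform in the atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature Bogoliubov modes that accumulate at the tight frequency of an axially symmetric harmonic trap. These are the odd-parity modes of a pancake-shaped condensate and the $|m|=1$ modes of a cigar-shaped one. We prove two-sided bounds that reduce their frequencies to a Sturm–Liouville problem built from the ground state alone. The relative error in the splitting from the tight frequency vanishes with the ratio of the trap frequencies, uniformly in the number of atoms. We also determine the size of the splitting for every atom number and anisotropy. In particular, all odd-parity modes have the same pancake limit, contrary to an earlier numerical extrapolation. At fixed atom number they approach it with a square-root singularity that is absent from Thomas–Fermi theory.

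## I. Introduction

The first measurements of collective modes in trapped condensates [1] were made in both pancake-shaped and cigar-shaped traps. In the Thomas–Fermi limit the frequencies in such traps are known analytically [2,3]. For a finite number of atoms $N$, Hutchinson and Zaremba [4] computed them as functions of the anisotropy
$$\beta=\frac{2(\omega_a^2-\omega_r^2)}{2\omega_r^2+\omega_a^2},\qquad -1<\beta<2,$$
at fixed $\bar\omega^2=(2\omega_r^2+\omega_a^2)/3$. Here $\omega_a$ and $\omega_r$ are the axial and radial trap frequencies. Their basis expansion could not be continued to the ends of this interval. Extrapolating, they concluded that the odd-parity frequencies tend, as $\beta\to2$, to values that depend on the azimuthal quantum number $m$.

Later treatments of strongly deformed traps include transverse averaging of the hydrodynamic equations [5], finite-size corrections at large $N$ [6], and sum-rule and numerical studies of the dimensional crossover [7]. Dimension reduction of the Gross–Pitaevskii (GP) equation has also been proved under particular scalings of coupling and anisotropy [8]. To our knowledge, none of this work gives an error bound for the frequencies that holds for all $N$.

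In this paper we obtain such a bound for the whole band of modes built on the centre of mass oscillation [9] in the tight direction. The idea of averaging over the tight coordinates is that of Ref. [5]. We apply it to the full Bogoliubov equations, after dividing out the exact centre of mass solution, and control the error through the log-concavity of the condensate. Neither a Thomas–Fermi nor a Gaussian profile is assumed.

## II. Theory

Let $y\in\mathbb R^D$ denote the tightly confined coordinates and $x\in\mathbb R^d$, with $d=3-D$, the weakly confined ones. For a pancake ($\beta\ge0$), $D=1$ and the tight and weak frequencies are $(\omega_t,\omega_w)=(\omega_a,\omega_r)$. For a cigar ($\beta\le0$), $D=2$ and $(\omega_t,\omega_w)=(\omega_r,\omega_a)$. We set $\hbar$, the atomic mass and $\omega_t$ equal to one, and write $\epsilon=\omega_w/\omega_t\le1$, $r=|y|$ and $s=|x|$. Subscripts $r$ and $s$ on functions denote derivatives.

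The condensate wave function $\phi>0$, with density $\rho=\phi^2$ and $\int\rho=N$, satisfies
$$L_-\phi=0,\qquad L_-=-\tfrac12\nabla^2+\tfrac12(r^2+\epsilon^2s^2)+g\rho-\mu ,\tag{1}$$
where $g\ge0$. With $L_+=L_-+2g\rho$, the Bogoliubov equations are
$$L_+u=\omega v,\qquad L_-v=\omega u,\tag{2}$$
and the mode density is $\phi u$.

The ground state is unique and smooth, and it is log-concave because the trap is convex (Theorem 2.1 and Proposition 2.2 of Ref. [10]). It decays rapidly together with its derivatives. Thus $U=-\ln\rho$ is convex, depends only on $s$ and $r$, and is nondecreasing in each.

We consider modes of the form $u(x,r)\,y_1/r$, and work with the amplitudes $u(x,r)$ and $v(x,r)$.

- For the pancake these are the odd-parity modes. We fix their angular dependence to be $\cos m\varphi$, with $m\geq0$, and put $\kappa=1+m^2$.
- For the cigar they are the $|m|=1$ modes of both parities, and we put $\kappa=1$.

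Their frequencies are denoted by $\omega_0\le\omega_1\le\cdots$. From the ground state we form
$$n(x)=\int\rho\,dy,\qquad \sigma(x)=\frac1D\int\left(r^2\phi^2+\phi_r^2\right)dy .\tag{3}$$
Let $\nu_0\le\nu_1\le\cdots$ be the min–max values of $\int\sigma|\nabla F|^2/\int nF^2$, for $F(x)$ with the same angular dependence as the modes. They are the eigenvalues of
$$-\nabla\cdot(\sigma\nabla F)=\nu\,nF .\tag{4}$$
A constant $F$ gives $\nu=0$ and corresponds to the centre of mass mode. Finally, let
$$G=g\rho(0),\qquad \eta=\epsilon^2\,\frac{1+G}{\epsilon+G}\le\epsilon .\tag{5}$$

**Theorem.** *There is an absolute constant $C$ such that, for all $N$, $g$, $\epsilon$, $m$ and $k$,*
$$\frac{\nu_k}{1+C\kappa\nu_k}\le2(\omega_k-1)\le\nu_k .\tag{6}$$
*Every nonzero $\nu_k$ satisfies*
$$\eta/C\le\nu_k\le C\kappa(k+1)^2\eta .\tag{7}$$

The rest of this section is the proof. We write $A\lesssim B$ if $A\le CB$ with an absolute constant, and $A\asymp B$ if both inequalities hold.

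*The centre of mass solution.* Put $a=r\phi$ and $b=-\phi_r=\phi U_r/2$. Multiplying (1) by $y_1$, or differentiating it with respect to $y_1$, gives
$$L_-a=b,\qquad L_+b=a .\tag{8}$$
Hence, for $\tau>0$,
$$(L_++\tau)(b-\tau a)=(1-\tau^2-2\tau g\rho)\,a .$$
On these amplitudes $L_+$ is a nonnegative Schrödinger operator in the region $r>0$, so $(L_++\tau)^{-1}$ preserves positivity. The choices $\tau=1$ and $\tau=\sqrt{1+G^2}-G$ therefore bound $b/a$ above and below. The same argument applies to $s\phi$ and $-\phi_s$, with $\epsilon^2$ in place of 1. With $\tau_\epsilon=\sqrt{\epsilon^2+G^2}-G$ we obtain
$$2\tau_1r\le U_r\le2r,\qquad 2\tau_\epsilon s\le U_s\le2\epsilon s .\tag{9}$$

Write $\langle f\rangle=(2/D)\int f\,dy$ and $w=ab=-r\rho_r/2$. Then $\langle w\rangle=n$, $\langle a^2+b^2\rangle=2\sigma$ and $b^2\le w\le a^2$. Since $a^2+b^2=w(a/b+b/a)$, Eq. (9) gives
$$n\le\sigma\le n\sqrt{1+G^2}.\tag{10}$$

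*Two local lengths.* Define
$$T(s)=\int_s^\infty n\,ds',\qquad \ell=T/n,\qquad R=\ell(0).$$
Marginals of log-concave functions are log-concave [11], and $n$ is decreasing. Therefore $-1\le\ell'\le0$ and $\ell\le n/|n'|$. It follows that $T(s)\le T(0)e^{-s/R}$, and that $\ell\asymp R$ and $n\asymp n(0)$ for $s\le R/2$.

To include the radial volume element, put $\hat n=s^{d-1}n$ and $\hat T=\int_s^\infty\hat n\,ds'$. For $d=2$ we have $\hat T=sT+\int_s^\infty T\le(s+\ell)T$. In both geometries, then,
$$\hat T\lesssim\ell\,\hat n\qquad(s\ge R/4).\tag{11}$$

The thickness $Z(s)$ is defined by $U(s,Z)=U(s,0)+1$, and (9) gives $Z\ge1$. We have $\rho\asymp\rho(s,0)$ for $r\le Z$, and convexity gives $U_r\ge1/Z$ for $r\ge Z$. Hence $n\asymp\rho(s,0)Z^D$ and $\langle r^j\rho\rangle\asymp nZ^j$ for $j=0,2,4$. Since $\langle r^jw\rangle=\frac12(j+D)\langle r^j\rho\rangle$,
$$\sigma\asymp nZ^2,\qquad \big\langle(1+r^2)^2(\rho+w)\big\rangle\lesssim\sigma^2/n .\tag{12}$$

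The main geometric estimate is the pointwise bound
$$0\le U_s\le\frac{6+2rU_r}{\ell}\lesssim\frac{1+r^2}{\ell}.\tag{13}$$
To prove it, fix $(s,y)$ and average over the half-space $\{(s',y'):s'>s\}$ with weight $\rho$. Convexity gives
$$U(s,0)\ge U(s',y')-(s'-s)U_s(s',y')-y'\cdot\nabla_yU(s',y').$$
By partial integration the last two terms have means $1$ and $D$. The mean of $U$ therefore satisfies $\bar U\le U(s,0)+D+1$. This step is a standard inequality for log-concave functions [12].

Averaging the tangent inequality at $(s,y)$ instead gives
$$\bar U\ge U(s,y)+\ell_1U_s(s,y)-rU_r(s,y),$$
where $\ell_1$ is the mean of $s'-s$. Because $n$ decreases, $\ell_1\ge\ell/2$. Together with $U(s,y)\ge U(s,0)$ and (9), this proves (13).

*The size of the cloud.* Dilating $x$ or $y$ in the GP energy gives the virial identities
$$\epsilon^2\!\int s^2\rho=\int\phi_s^2+\frac{dg}2\int\rho^2,\qquad \int r^2\rho=\int\phi_r^2+\frac{Dg}2\int\rho^2 .$$
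Log-concavity gives $\rho(\mathbf r)^2\ge\rho(0)\rho(2\mathbf r)$, so $g\int\rho^2\ge GN/8$.

The properties of $T$ give $N\asymp n(0)R^d$ and $\int s^2\rho\lesssim R^2N$. Thus $R^2\gtrsim G/\epsilon^2$, while (9) gives $1/\epsilon\lesssim R^2\lesssim1/\tau_\epsilon$.

Next, monotonicity and log-concavity give
$$\rho(s,r)\le\phi(s,0)\phi(0,r)\le\rho(s/2,r/2).$$
Hence $\int r^2\rho\lesssim Z(0)^2N$, and so $Z(0)^2\gtrsim G$. Using also (10) and (12), we find
$$R^2\asymp\frac{\epsilon+G}{\epsilon^2},\qquad Z(0)^2\asymp1+G,\qquad \frac{\sigma}{nR^2}\lesssim\eta .\tag{14}$$

We also need
$$\ell^2n/\sigma\lesssim1/\eta\qquad\text{for all }s.\tag{15}$$
For $G\le1$ this follows from $\ell\le R$, $\sigma\ge n$ and (14). For $G\ge1$ we have $\eta\asymp\epsilon^2$, and we must show that $\ell/Z\lesssim1/\epsilon$. There are two cases.

Suppose first that $s\ge3\sqrt G/\epsilon$. Integrating (1) against $\phi$ over $y$ gives $\nabla^2n\ge(2\epsilon^2s^2-4\mu)n$. Log-concavity gives $\nabla^2n\le n'^2/n$. Since $\mu\le\frac32+G$, we obtain $|n'|/n\ge1$, and so $\ell\le1$.

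Suppose next that $s\le3\sqrt G/\epsilon$. Equation (13) and $\ell'\ge-1$ give $U(s+\ell/2,0)\le U(s,0)+6$. With $\theta=\ell/(2s+\ell)$, the point $(s,\theta Z(0))$ lies on the segment joining $(0,Z(0))$ to $(s+\ell/2,0)$. Hence $U(s,\theta Z(0))\le U(s,0)+6$, and convexity in $r$ gives $Z(s)\ge\theta Z(0)/6$. By (14), $\ell/Z\lesssim(s+R)/Z(0)\lesssim1/\epsilon$. This proves (15).

*Proof of (7).* For the upper bound, use the Dirichlet eigenfunctions of the ball $s\le R/2$ as trial functions. Their eigenvalues are $\lesssim\kappa(k+1)^2/R^2$. On this ball $n\asymp n(0)$, so (14) gives the result.

For the lower bound, let $E=\int\sigma|\nabla F|^2dx$. On the same ball, (15) gives $\sigma\gtrsim\eta R^2n(0)$. The ordinary Poincaré inequality then yields a constant $c$ with
$$\int_{s\le R/2}n(F-c)^2dx\lesssim E/\eta .$$
Along each ray, for $s_0\in[R/4,R/2]$, partial integration followed by (11) and (15) gives
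$$\int_{s_0}^\infty\hat n\,[F-F(s_0)]^2ds\le4\int_{s_0}^\infty\frac{\hat T^2F_s^2}{\hat n}\,ds\lesssim\frac1\eta\int_{s_0}^\infty\sigma F_s^2\,s^{d-1}ds .$$
Average over $s_0$ and over the rays. The contribution of $F(s_0)-c$ is controlled by the estimate on the ball, because $\int\hat n\,ds\lesssim n(0)R^d$. Thus $\int n(F-c)^2dx\lesssim E/\eta$ over all of $\mathbb R^d$, which proves (7).

*The variational problem.* Substitute $u=bp$ and $v=aq$. By (8) and partial integration, the forms $(u,L_+u)+(v,L_-v)-2(u,v)$ and $(u,v)$ become, up to a common factor,
$$\mathcal E=\int\Big\langle\tfrac12b^2|\nabla p|^2+\tfrac12a^2|\nabla q|^2+w(p-q)^2\Big\rangle dx,\qquad \mathcal N=\int\langle wpq\rangle\,dx .\tag{16}$$
On our modes $L_\pm$ are strictly positive and have discrete spectrum. Relative to the norm defined by $\mathcal E+2\mathcal N$, the form $2\mathcal N$ is therefore compact, and (2) says that its eigenvalues are $\pm1/\omega_k$. The min–max principle gives Thouless's characterization [13],
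$$2(\omega_k-1)=\min\max\ \mathcal E/\mathcal N .\tag{17}$$
The minimum is over $(k+1)$-dimensional spaces of pairs $(p,q)$ on which $\mathcal N$ is positive definite. It is attained by the span of the first $k+1$ modes.

For $p=q=F(x)$ we have $\mathcal E=\int\sigma|\nabla F|^2$ and $\mathcal N=\int nF^2$. This proves the upper bound in (6). It also shows that $\nu_k\to\infty$, so the spectrum of (4) is discrete.

*Estimates at fixed $x$.* For the lower bound, take $p$ and $q$ smooth and compactly supported in $r>0$. Such pairs are dense in the form domain. Define
$$F=\frac{\langle w(p+q)\rangle}{2n},\qquad P=p-F,\qquad Q=q-F,$$
and let
$$W(x)=\big\langle\tfrac12b^2p_r^2+\tfrac12a^2q_r^2+w(p-q)^2\big\rangle$$
be the part of the energy density that contains no $x$ derivatives. We first show that
$$\langle(\rho+w)Q^2\rangle+\langle wP^2+b^2P_r^2\rangle\lesssim W .\tag{18}$$

Put $f=q-q(x,Z)$. On $r\le Z$ the density is constant up to a factor $e$, and partial integration gives
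$$\int_0^Zr^{D-1}f^2dr\le\frac4{D^2}\int_0^Zr^{D+1}f_r^2dr .$$
On $r\ge Z$, the bound $U_r\ge1/Z$ gives $\int_r^\infty r'^{D+1}\rho\,dr'\lesssim Zr^{D+1}\rho$. Partial integration and the Cauchy–Schwarz inequality then give
$$\int_Z^\infty r^{D+1}\rho f^2dr\lesssim Z^2\int_Z^\infty r^{D+1}\rho f_r^2dr .$$
Together these yield $\langle\rho f^2\rangle\lesssim\langle a^2q_r^2\rangle$. The same bound holds for
$$\langle wf^2\rangle=\tfrac D2\langle\rho f^2\rangle+\langle r\rho ff_r\rangle .$$
Since $F-q(x,Z)=\langle w[f+(p-q)/2]\rangle/n$, we also have $n[F-q(x,Z)]^2\lesssim W$. Equation (18) follows.

Because $pq\le(p+q)^2/4$, a first consequence is
$$\mathcal N\le\int nF^2dx+C\mathcal E .\tag{19}$$

Next we claim that
$$|\langle a^2Q+b^2P\rangle|+\ell\,\big|\langle(a^2)_sQ+(b^2)_sP\rangle\big|\lesssim\sigma\sqrt{W/n}.\tag{20}$$
By (13), $|(a^2)_s|=r^2\rho U_s\lesssim r^2(\rho+w)/\ell$. Every term except the one containing $(b^2)_s$ is therefore bounded by the Cauchy–Schwarz inequality, (12) and (18).

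For the remaining term, write $(b^2)_s=\frac12\rho U_rU_{rs}-b^2U_s$ and remove the $r$ derivative from $U_{rs}$ by partial integration in $y$:
$$\langle(b^2)_sP\rangle=\big\langle U_s\big(b^2P-\phi bP_r-\tfrac12\rho P\,\nabla_y^2U\big)\big\rangle .$$
Here $U_s\lesssim(1+r^2)/\ell$, and $\nabla_y^2U\ge0$ by convexity. A second partial integration, in which a negative term is dropped, gives
$$\big\langle(1+r^2)\rho|P|\,\nabla_y^2U\big\rangle\le\big\langle(1+r^2)(4b^2|P|+2\phi b|P_r|)\big\rangle .$$
Hence
$$\ell\,|\langle(b^2)_sP\rangle|\lesssim\big\langle(1+r^2)(w|P|+\phi b|P_r|)\big\rangle ,$$
and (12) and (18) complete the proof of (20). The same calculation with $P=Q=1$ shows that $|\sigma'|\lesssim\sigma/\ell$.

*The lower bound in (6).* Let $h\in L^2(n\,dx)$ have the chosen angular dependence and satisfy $\int nh\,dx=0$. Let $\psi$ be the finite-energy solution of $-\nabla\cdot(\sigma\nabla\psi)=nh$. Partial integration in $x$ gives
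$$\begin{aligned}\int nFh\,dx={}&\frac12\int\langle b^2\nabla_xp+a^2\nabla_xq\rangle\cdot\nabla\psi\,dx\\&+\frac12\int\Big[\langle a^2Q+b^2P\rangle\nabla^2\psi+\langle(a^2)_sQ+(b^2)_sP\rangle\psi_s\Big]dx .\end{aligned}$$
The first line is at most $(\int\sigma|\nabla\psi|^2)^{1/2}(\mathcal E-\int W)^{1/2}$ in modulus. In the second line we use (20) and $|\nabla^2\psi|\lesssim n|h|/\sigma+|\psi_s|/\ell$. The Cauchy–Schwarz inequality then gives
$$\Big(\int nFh\Big)^2\le\Big[\int\sigma|\nabla\psi|^2+C\int nh^2+CI\Big]\mathcal E,\qquad I=\int\frac{\sigma^2\psi_s^2}{n\ell^2}\,dx .\tag{21}$$

It remains to bound $I$. The lower bound in (7) implies
$$\eta\int\sigma|\nabla\psi|^2\lesssim\int nh^2 .\tag{22}$$
By (14) and (22), the region $s\le R/2$ contributes $\lesssim\int nh^2$ to $I$.

For $s\ge R/2$, integrate the equation for $\psi$ along a ray:
$$s^{d-1}\sigma\psi_s=\int_s^\infty\hat n\,\tilde h\,ds',\qquad \tilde h=h-\frac{m^2\sigma\psi}{ns^2}.$$
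The last term is absent for the cigar. There is no flux at infinity, since $\int\sigma<\infty$ makes functions that are constant along rays at large $s$ admissible test functions. By (11) and Hardy's inequality [14] in the variable $\hat T$,
$$\int_{R/2}^\infty\frac{\sigma^2\psi_s^2}{n\ell^2}\,s^{d-1}ds\lesssim\int_{R/2}^\infty\hat n\Big(\frac1{\hat T}\int_s^\infty\hat n\tilde h\Big)^2ds\le4\int_{R/2}^\infty\hat n\,\tilde h^2ds .$$
After angular integration, (14) bounds the contribution of the last term of $\tilde h$ by $Cm^2\eta\int\sigma|\nabla\psi|^2$. Using (22) again, we obtain
$$I\lesssim\kappa\int nh^2 .\tag{23}$$

Equations (18), (19) and (21) extend by continuity to the whole form domain. Suppose that $\nu_k>0$. In the span of the first $k+1$ Bogoliubov modes, choose a nonzero pair whose $F$ is orthogonal, with weight $n$, to the first $k$ eigenfunctions of (4). Then $\int nF=0$, so we may take $h=F$, and
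$$\int\sigma|\nabla\psi|^2\le\nu_k^{-1}\int nF^2 .$$
Equations (21) and (23) give $\int nF^2\le(\nu_k^{-1}+C\kappa)\mathcal E$. By (19) and (17),
$$\mathcal N\le(\nu_k^{-1}+C\kappa)\,\mathcal E\le2(\omega_k-1)(\nu_k^{-1}+C\kappa)\,\mathcal N .$$
Since $\mathcal N>0$, this is the lower bound in (6). If $\nu_k=0$, the bound follows from $\mathcal E\ge0$. This completes the proof. ∎

## III. Results

For every mode other than the centre of mass mode, (6) and (7) give
$$\omega_k-1=\frac{\nu_k}2\,(1-\delta_k),\qquad 0\le\delta_k\lesssim\kappa^2(k+1)^2\eta\le\kappa^2(k+1)^2\epsilon .\tag{24}$$
Once the ground state is known, the frequencies thus follow from the ordinary differential equation (4). Its relative error vanishes at both ends of the anisotropy range, where the basis expansion of Ref. [4] had to be abandoned. It does so uniformly from the ideal gas to the Thomas–Fermi regime.

The mode densities simplify in the same way. For a mode normalized to $\mathcal N=1$, Eq. (18) gives $\int\langle w(P^2+Q^2)\rangle dx\lesssim\nu_k$. In this norm the mode density is therefore close to a multiple of $F(x)\,\partial\rho/\partial y_1$. Each transverse section of the cloud is displaced rigidly, by an amount that varies along the cloud.

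The theorem also fixes the size of the splitting. For every mode except the centre of mass mode,
$$\eta\lesssim\omega_k-1\lesssim\kappa(k+1)^2\eta .$$
The lower constant is independent of $m$ because, by (17), the centrifugal term makes the frequencies increase with $m$ for $m\ge1$. In physical units, for a given mode,
$$\omega_k-\omega_t\asymp\frac{\omega_w^2}{\omega_t}\,\frac{\hbar\omega_t+g\rho(0)}{\hbar\omega_w+g\rho(0)} .\tag{25}$$
The splitting passes through three regimes as the density rises:

- It is of order $\omega_w$ while $g\rho(0)\lesssim\hbar\omega_w$.
- It is of order $\hbar\omega_w^2/g\rho(0)$ for $\hbar\omega_w\lesssim g\rho(0)\lesssim\hbar\omega_t$.
- It is of order $\omega_w^2/\omega_t$ for $g\rho(0)\gtrsim\hbar\omega_t$.

Only the last regime is described by three-dimensional hydrodynamics.

Two checks on (4) are available. For $g=0$ we have $\sigma=n$, and the upper bound in (6) is an equality. In the opposite limit, inserting the Thomas–Fermi density in (3) and omitting $\phi_r^2$ gives polynomial eigenfunctions, with
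$$\nu_k=\Big[m+\tfrac25k(2k+2m+5)\Big]\epsilon^2\quad\text{(pancake)},\qquad \nu_k=\tfrac16k(k+5)\,\epsilon^2\quad\text{(cigar)}.$$
These can be compared with the four hydrodynamic families [3] labelled 1–4 in Ref. [4]. To order $\epsilon^2$, the pancake values with $k=0,1$ reproduce $\omega^2-1$ for families 2 and 4. The cigar values with $k=0,1,2,3$ reproduce it for the $m=1$ members of families 1–4. This comparison is a formal check and plays no part in the proof.

We now turn to the limiting frequencies. Since $\eta\le\epsilon$, every odd-parity frequency tends to $\sqrt3\,\bar\omega$ as $\beta\to2$. This holds for every $m$, and uniformly in $N$. The $m$-dependent limit inferred in Ref. [4] therefore does not occur.

The manner of approach suggests why the extrapolation was misleading. From $N\asymp\rho(0)Z(0)^DR^d$ and (14),
$$gN\asymp G\,(1+G)^{D/2}(\epsilon+G)^{d/2}\,\epsilon^{-d}.\tag{26}$$
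At fixed $N$, $g>0$ and $\bar\omega$, this gives $G\asymp\epsilon$ in the pancake limit and $G\asymp\epsilon^{2/3}$ in the cigar limit. Hence, apart from the centre of mass mode,
$$\frac{\omega_k-\omega_a}{\bar\omega}\asymp(2-\beta)^{1/2}\quad(\beta\to2),\qquad \frac{\omega_k-\omega_r}{\bar\omega}\asymp(1+\beta)^{2/3}\quad(\beta\to-1),\tag{27}$$
with constants that now depend on the mode and on the coupling. The hydrodynamic splittings vanish linearly in $2-\beta$ and $1+\beta$. The true curves instead reach their end points with infinite slope, which a smooth extrapolation cannot reproduce.

The limiting values of the remaining modes follow from an elementary comparison. Let $H_0$ be the bare trap Hamiltonian, with ground state energy $E_0$. Since $E_0\le\mu\le E_0+G$,
$$H_0-E_0-G\le L_-\le L_+\le H_0-E_0+3G .$$
The eigenvalues of $L_-L_+$ increase with each nonnegative factor. In every symmetry class, each frequency therefore lies within $3G$ of its ideal gas value. As $G\to0$ in both limits at fixed $N$, we obtain Table I. For $m\ge2$ the cigar limit and the Thomas–Fermi limit do not commute, in agreement with the deviations seen numerically in Ref. [4].

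**Table I.** Limiting values of $\omega/\bar\omega$ for the four families of Ref. [4].

| Family | $\beta\to-1$, Thomas–Fermi | $\beta\to-1$, fixed $N$ | $\beta\to2$, either case |
|---|---|---|---|
| 1, 3 (even parity) | $\sqrt{3m/2}$ | $m\sqrt{3/2}$ | $0$ |
| 2, 4 (odd parity) | $\sqrt{3m/2}$ | $m\sqrt{3/2}$ | $\sqrt3$ |

## IV. Conclusions

We have reduced the odd-parity spectrum of a pancake-shaped condensate, and the $|m|=1$ spectrum of a cigar-shaped one, to a single Sturm–Liouville problem. The error bound holds for every atom number and every anisotropy, and the reduction becomes exact at the ends of the anisotropy range. It gives the size of the splitting throughout the dimensional crossover and corrects the previously inferred pancake limit.

We have not evaluated the constant $C$. The uniform bound also does not cover the even-parity pancake modes or the cigar modes with $|m|\ne1$, for which we have given only the limits at fixed $N$. Extending it to those bands would require a positive reference solution to take the place of the centre of mass mode.
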